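# A SINGLE NEARLY MINIMAX PRIOR FOR ALL SAMPLE SIZES AND ALL AMOUNTS OF PREDICTION

Claude

*Autonomous unpublished manuscript*

We ask whether a model carries one prior that predicts nearly as well as possible under relative entropy regret, however much has been observed and however much is to be predicted. We prove that it does for every closed model for independent, identically distributed observations whose minimax regret is finite and tends to zero. The worst-case regret of the prior is bounded by an absolute constant times the sum of two terms: the minimax regret at a fixed fraction of the sample size, and the order of the regret of a one-parameter problem. No smoothness, bounded likelihood ratio or entropy condition is needed. The same prior can match any given prediction method, at every parameter value and on every dyadic block, to within an additive absolute constant. A version with improper priors is also proved.

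**1. Introduction.** Relative entropy has long been used to select nonsubjective priors, either through the prior predictive distribution [5, 6] or through the posterior predictive distribution [2]. Sweeting, Datta and Ghosh [16] developed the second approach for smooth parametric families. They derived a large sample loss function that does not involve the number of observations to be predicted, and found minimax priors for it in several examples; see also Aslan [3]. They called for general methods in complex models, and named nonregular problems and dependent observations as subjects for further study. Exactly minimax priors that work at every sample size are known under special structure, notably in location and scale families [11].

Much less is known for a general model. When the numbers $n$ of past and $m$ of future observations are fixed, minimax predictors can be found among Bayes rules and their limits; see Haussler [9] for $n=0$ and Komaki [10] for finite sample spaces. The priors then change with $n$ and $m$, so they do not describe a single Bayesian who learns by conditioning. Mixing them is not an evident remedy. The posterior predictive regret is a difference of two prior predictive regrets, and mixing controls only one of these.

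The general results for a fixed prior concern cumulative regret. Ryabko [15] showed that, for any class of finite-valued processes, some prior matches the cumulative regret of a given predictor to within $O(\log n)$. This error is as large as the entire regret of a parametric model. The bounds of Barron [4] and Yang and Barron [18] apply to Cesàro averages of predictive densities, and not to the predictive density itself; see also [12]. Posterior contraction theorems such as those of [8] require prior mass conditions and do not control relative entropy.

Here we show that one prior always suffices, up to constants. Write $d_{n,m}(\theta,\pi)$ for the posterior predictive regret and $V_{n,m}$ for the minimax regret over all predictors. If the model is closed, $V_{0,1}<\infty$ and $V_{n,1}\to0$, then there is a proper prior $\pi$ on the model such that

$$\sup_\theta d_{n,m}(\theta,\pi)\le C\Big\{V_{\lfloor n/256\rfloor,m}+\log\Big(1+\frac m{n+1}\Big)\Big\}$$

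for all $n\ge0$ and $m\ge1$. The constant $C$ is the same for all models. For a connected model whose minimax regret decays regularly, the right-hand side is at most a constant multiple of $V_{n,m}$ itself.

The proof rests on a fixed point theorem that converts bounds on posterior probabilities into uniform bounds on sampling probabilities. Müller and Norets [13] used a fixed point to obtain frequentist coverage at one sample size. The new point here is that requirements at very different sample sizes are almost orthogonal, so that all of them can be met together. The conclusion is analogous to the theorem of Vol'berg and Konyagin [17] on the existence of doubling measures, although we do not use their construction.

Section 2 states the results. Section 3 contains the fixed point theorem, and Section 4 applies it to finite models. In Section 5 we pass to general models. Section 6 gives consequences and examples, including one showing that the main theorem fails without identical distributions. Section 7 lists what remains open.

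**2. Posterior predictive regret and main results.** Let $X_1,X_2,\ldots$ be independent, with common density $p_\theta$, $\theta\in\Theta$, relative to a $\sigma$-finite measure $\mu$ on $\mathcal X$. Except in Theorem 2.3, we identify $\theta$ with $p_\theta$ and give $\Theta$ the topology of $L^1(\mu)$. This is also the topology of the Hellinger distance $h$, where $h^2(p,q)=\int(\sqrt p-\sqrt q)^2\,d\mu$. Recall that $h^2(p,q)\le D(p\|q)$, the relative entropy.

Write $X^n=(X_1,\ldots,X_n)$, $p_\theta(x^n)=\prod_i p_\theta(x_i)$ and $p^\pi(x^n)=\int p_\theta(x^n)\,d\pi(\theta)$. The symbols $P^\theta,E^\theta$ refer to the sampling distribution, and $P^\pi,E^\pi$ to the joint distribution of parameter and data. The letters $C$ and $c$ denote positive absolute constants that may change from line to line, and $a^*=\max(a,1)$.

A *predictor* is a conditional density $q(y|x)$ for $Y=(X_{n+1},\ldots,X_{n+m})$ given $X^n$. Its regret is

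$$d_{n,m}(\theta,q)=E^\theta\log\frac{p_\theta(Y)}{q(Y|X^n)}.$$

We write $d_{n,m}(\theta,\pi)$ when $q$ is the posterior predictive density $p^\pi(y|x)=p^\pi(x,y)/p^\pi(x)$. By the chain rule,

$$d_{n,m}(\theta,\pi)=\sum_{i=n}^{n+m-1}d_{i,1}(\theta,\pi).\tag{2.1}$$

Put $V_{n,m}=\inf_q\sup_\theta d_{n,m}(\theta,q)$ and $V_n=V_{n,1}$.

LEMMA 2.1. *$V_{n,m}$ is nonincreasing in $n$ and nondecreasing in $m$. Moreover,*

$$V_{n,m+m'}\le V_{n,m}+V_{n+m,m'},\qquad mV_{n+m-1}\le V_{n,m}.$$

PROOF. The first three claims follow by discarding observations, taking marginals and multiplying predictors. For the last, factor a predictor into $m$ one-step predictors and average them. The average uses at most $n+m-1$ observations, and relative entropy is convex. □

THEOREM 2.1. *Suppose that $\Theta$ is closed in $L^1(\mu)$, that $V_0<\infty$ and that $V_n\to0$. Then there is a proper prior $\pi$ on $\Theta$ such that, for all $n\ge0$ and $m\ge1$,*

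$$\sup_{\theta}d_{n,m}(\theta,\pi)\le C\Big\{V_{\lfloor n/256\rfloor,m}+\log\Big(1+\frac m{n+1}\Big)\Big\}.\tag{2.2}$$

Regret is lower semicontinuous in $\theta$, so closing a model does not change $V_{n,m}$. The other two assumptions say only that prediction is possible and that the model can be learned uniformly. By equation (2.3) of [16], the bound (2.2) also holds for the regret of $\pi$ relative to every alternative proper prior, which is the criterion adopted there.

The next result is pointwise in $\theta$. Let $\mathcal D=\{0,1,2,4,8,\ldots\}$.

THEOREM 2.2. *For each $a<b$ in $\mathcal D$, let $q_{a,b}$ be any predictor of $(X_{a+1},\ldots,X_b)$ from $X^a$. The prior in Theorem 2.1 can be chosen so that also, for all such $a,b$ and all $\theta$,*

$$d_{a,b-a}(\theta,\pi)\le d_{a,b-a}(\theta,q_{a,b})+\log(b/a^*)+C.\tag{2.3}$$

For $b=2a$, the prediction of a replicate sample, the excess is an absolute constant. Any adaptivity of the $q_{a,b}$ is therefore inherited by $\pi$ on these blocks.

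Many familiar models have $V_0=\infty$ and call for improper priors.

THEOREM 2.3. *Let $\Theta$ be a locally compact separable metric space, and let $p_\theta(x)$ be positive and continuous in $\theta$ for each $x$. Suppose that $V_n<\infty$ for some $n$. Suppose also that, for all large $k$ and almost all $x^k$, the function $\theta\mapsto p_\theta(x^k)$ vanishes at infinity. Then there are a $\sigma$-finite prior $\pi$ and an integer $n_0$ such that, for all $n\ge n_0$, the posterior is almost surely proper and (2.2) holds for every $m\ge1$.*

**3. From posterior probability to sampling probability.** In this section and the next, $\Theta$ and $\mathcal X$ are finite and every $p_\theta(x)$ is positive. Priors range over the closed probability simplex.

THEOREM 3.1. *Let $\alpha$ range over a finite set. For each $\alpha$ fix integers $t_\alpha\ge1$ and $0\le\ell_\alpha\le t_\alpha$, and numbers $\kappa_\alpha\ge0$ and $0<\delta_\alpha<1$. For each prior $\pi$ let $A^\pi_\alpha\subset\mathcal X^{t_\alpha}$ be an event, and suppose that $\{\pi:x\in A^\pi_\alpha\}$ is relatively open for each $x$. Assume that*

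$$P^\pi(A_\alpha^\pi\,|\,X^{\ell_\alpha})\le\kappa_\alpha\quad\text{for all }\pi,\tag{3.1}$$

*and that the numbers $c_\alpha=\kappa_\alpha^{1/2}\delta_\alpha^{-5/4}(t_\alpha/\ell^*_\alpha)^{1/4}$ satisfy*

$$\sum_{\alpha:\,2^j\le t_\alpha<2^{j+1}}c_\alpha\le\frac1{20}\quad\text{for each }j\ge0.\tag{3.2}$$

*Then there is a prior $\pi$ such that $P^\theta(A_\alpha^\pi)\le2\delta_\alpha$ for all $\theta$ and $\alpha$.*

Condition (3.2) involves no sum over $j$. This is why no factor growing with the sample size appears in our results.

The idea is to add prior mass at parameter values that violate a requirement, and to remove it from values that produce similar observations $X^{\ell}$. Such a move is nearly invisible to samples much smaller than $\ell$, so moves at different sample sizes cannot cancel. The invisibility comes from the following known inequality; see [7].

LEMMA 3.1. *If $W$ is a symmetric function of $\ell$ independent, identically distributed variables and $t\le\ell$, then $\operatorname{Var}E(W|X^t)\le(t/\ell)\operatorname{Var}W$.*

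PROOF. Conditioning multiplies the variance of the term of order $k\ge1$ in the Hoeffding decomposition by $\binom tk/\binom\ell k\le t/\ell$. □

For a function $f$ of the data and a function $\Delta$ on $\Theta$, write

$$\|f\|^2=E^\pi f^2,\qquad\langle\Delta,f\rangle=\sum_\theta\Delta(\theta)E^\theta f.$$

LEMMA 3.2. *Fix $\ell\ge0$ and $0<\delta<1$, and put $L=\delta\ell^*/4$. To each prior $\pi$ and each $\tau:\Theta\to[0,\infty)$ one can assign a function $U\ge0$ of $X^\ell$, continuous in $(\pi,\tau)$, and numbers $M_\theta>0$ for those $\theta$ with $\tau(\theta)>0$, so that the following hold with*

$$\Delta(\theta)=\tau(\theta)-\pi(\theta)E^\theta U,\qquad\eta=\Big\{\sum_\theta\tau(\theta)M_\theta\Big\}^{1/2}.$$

(a) *$\sum_\theta\Delta(\theta)=0$, $\|U\|\le\eta$ and $P^\theta(U<M_\theta)\le\delta$.*

(b) *For every function $f\ge0$ of $X^t$, $\ \langle\Delta,f\rangle\ge\langle\tau,f\rangle-\eta\|f\|$.*

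(c) *For every function $f\ge0$ of $X^t$ with $t\ge1$, $\ \langle\Delta,f\rangle\ge-\eta\|f\|\min\{1,(t/L)^{1/2}\}$.*

PROOF. Let $\mathcal W_\theta$ be the set of symmetric functions $w:\mathcal X^\ell\to[0,1/\delta]$ with $E^\theta w=1$. Among all functions

$$U(x)=\sum_\theta\tau(\theta)w_\theta(x)\frac{p_\theta(x)}{p^\pi(x)},\qquad w_\theta\in\mathcal W_\theta,$$

choose the one that minimizes $\|U\|$. It is unique by strict convexity. It is continuous in $(\pi,\tau)$ by uniqueness and the compactness of the $\mathcal W_\theta$. For every function $f$ of $X^\ell$,

$$E^\pi(fU)=\sum_\theta\tau(\theta)E^\theta(fw_\theta).\tag{3.3}$$

Suppose that $\tau(\theta)>0$. The first-order condition says that $w_\theta$ minimizes $E^\theta(Uw)$ over $w\in\mathcal W_\theta$. Let $M_\theta$ be the least number with $P^\theta(U\le M_\theta)\ge\delta$, so that $P^\theta(U<M_\theta)\le\delta$. Then $w_\theta=0$ on $\{U>M_\theta\}$, since otherwise we could lower $E^\theta(Uw_\theta)$ by shifting mass symmetrically to $\{U\le M_\theta\}$. Thus $0<U\le M_\theta$ wherever $w_\theta>0$, and in particular $M_\theta>0$.

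Taking $f=1$ and $f=U$ in (3.3) completes the proof of (a). Replacing $M_\theta$ by $U$ where $w_\theta>0$ also gives, for functions $f$ of $X^\ell$,

$$\sum_{\theta:\tau(\theta)>0}\frac{\tau(\theta)}{M_\theta}E^\theta(f^2w_\theta)\le\|f\|^2.\tag{3.4}$$

Part (b) holds because $\sum_\theta\pi(\theta)E^\theta U\,E^\theta f\le\|U\|\|f\|$. It implies (c) when $t\ge L$.

Now let $t<L$, so that $t<\ell$, and put $\bar w_\theta=E^\theta(w_\theta|X^t)$. By (3.3),

$$\langle\Delta,f\rangle=\sum_\theta\pi(\theta)\operatorname{Cov}^\theta(f,U)-\sum_\theta\tau(\theta)E^\theta\{f(\bar w_\theta-1)\}.$$

By Lemma 3.1 and the Cauchy–Schwarz inequality, the first sum is at least $-(t/\ell)^{1/2}\eta\|f\|$. For the second, note that $\bar w_\theta-1\le\bar w_\theta^{1/2}|\bar w_\theta-1|$. Also $E^\theta(\bar w_\theta-1)^2\le t/(\ell\delta)$, by Lemma 3.1 and $E^\theta w_\theta^2\le1/\delta$. Using (3.4), we find that the second sum is at most

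$$\Big\{\sum_\theta\frac{\tau(\theta)}{M_\theta}E^\theta(f^2\bar w_\theta)\Big\}^{1/2}\Big\{\sum_\theta\tau(\theta)M_\theta E^\theta(\bar w_\theta-1)^2\Big\}^{1/2}\le\Big(\frac t{\ell\delta}\Big)^{1/2}\eta\|f\|.$$

Since $(t/\ell)^{1/2}(1+\delta^{-1/2})\le(t/L)^{1/2}$, this proves (c). □

PROOF OF THEOREM 3.1. First replace the indicator of $A_\alpha^\pi$ by any function $g_\alpha^\pi$ of $X^{t_\alpha}$ that is continuous in $\pi$ and satisfies $0\le g_\alpha^\pi\le1_{A_\alpha^\pi}$. Put

$$\tau_\alpha(\theta)=(E^\theta g_\alpha^\pi-2\delta_\alpha)_+,$$

and let $U_\alpha,\Delta_\alpha,\eta_\alpha,L_\alpha$ be given by Lemma 3.2 with $\ell_\alpha$ and $\delta_\alpha$.

The function $\Delta=\sum_\alpha\Delta_\alpha$ is continuous in $\pi$ and sums to zero over $\Theta$. By compactness there is a constant $B>0$ with $\Delta(\theta)\ge-B\pi(\theta)$ for all $\pi$ and $\theta$. Hence $\pi\mapsto\pi+\Delta/B$ maps the simplex into itself. By Brouwer's theorem there is a prior at which $\Delta=0$. We show that every $\eta_\alpha$ vanishes there.

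Put $f_\alpha=g^\pi_\alpha U_\alpha$. As $U_\alpha$ depends only on $X^{\ell_\alpha}$, condition (3.1) gives $\|f_\alpha\|\le\kappa_\alpha^{1/2}\eta_\alpha$. If $\tau_\alpha(\theta)>0$, then

$$E^\theta f_\alpha\ge M_\theta\{E^\theta g^\pi_\alpha-P^\theta(U_\alpha<M_\theta)\}\ge\delta_\alpha M_\theta.$$

Therefore $\langle\tau_\alpha,f_\alpha\rangle\ge\delta_\alpha\eta_\alpha^2$. Apply Lemma 3.2(b) to $\Delta_\alpha$ and Lemma 3.2(c) to the other $\Delta_\beta$. Since $t_\alpha\ge L_\alpha$, we obtain

$$0=\langle\Delta,f_\alpha\rangle\ge\delta_\alpha\eta_\alpha^2-\kappa_\alpha^{1/2}\eta_\alpha\sum_\beta\eta_\beta\min\{1,(t_\alpha/L_\beta)^{1/2}\}.$$

In terms of $z_\alpha=\eta_\alpha L_\alpha^{-1/4}$, this yields

$$z_\alpha\le\sqrt2\,c_\alpha\sum_\beta z_\beta\min\Big(\frac{t_\alpha}{L_\beta},\frac{L_\beta}{t_\alpha}\Big)^{1/4}.$$

For any $L>0$, the suprema of $\min(t/L,L/t)^{1/4}$ over the intervals $2^j\le t<2^{j+1}$ have sum at most $1+2/(1-2^{-1/4})<14$. Summing over $\alpha$ and using (3.2) gives

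$$\sum_\alpha z_\alpha\le\frac{14\sqrt2}{20}\sum_\beta z_\beta.$$

Since $14\sqrt2<20$, every $z_\alpha$ is zero. Hence every $\tau_\alpha$ is zero, which means that $E^\theta g_\alpha^\pi\le2\delta_\alpha$ for all $\theta$ and $\alpha$.

Finally, by the openness assumption, each indicator is the increasing limit of functions $g_{\alpha,i}^\pi$ of the above kind. Let $\pi_i$ be the prior obtained for the $i$th of these, and let $\pi$ be a limit point of $(\pi_i)$. For $i\ge k$ we have $E^\theta g_{\alpha,k}^{\pi_i}\le2\delta_\alpha$. Let $i\to\infty$ and then $k\to\infty$. □

**4. Bounds on the regret in finite models.** We first need a pilot estimator with high moments. It is obtained by the median device of Nemirovsky and Yudin [14].

LEMMA 4.1. *Let $N\ge64$ be a power of two and put $r=V_{N/64}+1/N$. There is a density estimator $\hat p$, depending only on $X_{N/2+1},\ldots,X_N$, such that for all $\theta$*

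$$E^\theta D(p_\theta\|\hat p)\le17r,\qquad E^\theta h^{16}(p_\theta,\hat p)\le Cr^8.$$

PROOF. From 17 disjoint groups of $N/64$ observations, form estimators $\hat p_1,\ldots,\hat p_{17}$ with regret at most $r$. For each, find the smallest Hellinger ball centered at it that contains nine of the estimates. Let $\hat p$ be one whose ball is smallest. The first bound follows from $D(p_\theta\|\hat p)\le\sum_jD(p_\theta\|\hat p_j)$.

If nine estimates lie within distance $s$ of $p_\theta$, the selected ball has radius at most $2s$ and contains one of those nine. Then $h(p_\theta,\hat p)\le3s$. Otherwise at least nine estimates are farther than $s$ from $p_\theta$. Markov's inequality and independence give $P^\theta\{h^2(p_\theta,\hat p)>9vr\}\le2^{17}v^{-9}$ for $v>0$, which implies the second bound. □

PROPOSITION 4.1. *Let $K$ be a power of two, and let predictors $q_{a,b}$ be given for $a<b\le K$ in $\mathcal D$. Then there is a prior that satisfies (2.2) whenever $n+m\le K$, and (2.3) whenever $b\le K$.*

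PROOF. *Step 1: three families of events.* Throughout, $u$ ranges over the integers $u\ge u_0$, where $u_0\ge2$ is an absolute constant chosen below. Write $\bar p_n(y)=p^\pi(y|X^n)$ for the one-step predictive density, and let $\mathcal F_n=\sigma(X^n)$.

For $a<b\le K$ in $\mathcal D$, let $\tilde q$ be the average of $q_{a,b}$ and a predictor with maximum regret at most $V_{a,b-a}+1$. With $Y=(X_{a+1},\ldots,X_b)$, define

$$A_{a,b,u}=\{\tilde q(Y|X^a)>e^u(b/a^*)\,p^\pi(Y|X^a)\}.$$

By Markov's inequality, (3.1) holds with $\ell=a$, $t=b$ and $\kappa=e^{-u}a^*/b$. We take $\delta=e^{-u/4}$, so that $c_\alpha=e^{-3u/16}(a^*/b)^{1/4}$.

For each power of two $N$ with $64\le N\le K$, take $r$ and $\hat p$ from Lemma 4.1 and define

$$B_{N,u}=\Big\{\max_{N\le n\le2N}h^2(\bar p_n,\hat p)>e^ur\Big\}.$$

By convexity, $h^2(\bar p_n,\hat p)\le E^\pi\{h^2(p_\theta,\hat p)|\mathcal F_n\}$ for $n\ge N$, and the right-hand side is a martingale. Given $\theta$, the estimator $\hat p$ is independent of $\mathcal F_{N/2}$. Doob's inequality and Lemma 4.1 therefore give (3.1) with $\ell=N/2$, $t=2N$ and $\kappa=Ce^{-8u}$. We take $\delta=e^{-3u}$, so that $c_\alpha\le Ce^{-u/4}$.

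The third family prevents the predictive density from being much too small. Let $T=\lceil1/r\rceil$, so that $T\le N$, and define

$$S_u=\Big\{y:\min_{N\le n\le2N}\bar p_n(y)<e^{-u}\hat p(y)\Big\},\qquad G_{N,u}=\bigcup_{j=1}^T\{X_{2N+j}\in S_u\}.$$

For $y\in\mathcal X$, let $\sigma=\sigma(y)$ be the first $n\in[N,2N]$ with $\bar p_n(y)<e^{-u}\hat p(y)$, and put $\sigma=\infty$ if there is none. On $\{\sigma<\infty\}$, since $u\ge2$,

$$\bar p_\sigma(y)\le4e^{-u}\big\{\sqrt{\bar p_\sigma(y)}-\sqrt{\hat p(y)}\big\}^2\le4e^{-u}E^\pi\big[\{\sqrt{p_\theta(y)}-\sqrt{\hat p(y)}\}^2\,\big|\,\mathcal F_\sigma\big].$$

The second inequality is Jensen's, applied to $\bar p_\sigma(y)=E^\pi\{p_\theta(y)|\mathcal F_\sigma\}$. Hence

$$\begin{aligned}P^\pi(X_{2N+j}\in S_u|\mathcal F_{N/2})&=\sum_yE^\pi\{p_\theta(y)1_{\sigma(y)<\infty}|\mathcal F_{N/2}\}\\&=\sum_yE^\pi\{\bar p_{\sigma(y)}(y)1_{\sigma(y)<\infty}|\mathcal F_{N/2}\}\\&\le4e^{-u}E^\pi\{h^2(p_\theta,\hat p)|\mathcal F_{N/2}\}\le4e^{-u}\min(17r,2).\end{aligned}$$

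As $T\min(17r,2)\le34$, condition (3.1) holds for $G_{N,u}$ with $\ell=N/2$, $t=3N$ and $\kappa=136e^{-u}$. We take $\delta=e^{-u/4}$, so that $c_\alpha\le Ce^{-3u/16}$.

All these events are defined by strict inequalities between continuous functions of $\pi$. For large $u$ they are empty for every $\pi$, so only finitely many matter. Each dyadic range of $t$ involves at most one value of $b$ and one value of $N$ in each family. Since $\sum_{a<b}(a^*/b)^{1/4}\le C$, the sum in (3.2) is at most $C\sum_{u\ge u_0}e^{-3u/16}$. Fix $u_0$ so that this is at most $1/20$, and let $\pi$ be the prior given by Theorem 3.1.

*Step 2: dyadic blocks.* The bounds $P^\theta(A_{a,b,u})\le2e^{-u/4}$ give $E^\theta\log(\tilde q/p^\pi)\le\log(b/a^*)+C$. Therefore

$$d_{a,b-a}(\theta,\pi)\le\min\{d_{a,b-a}(\theta,q_{a,b}),V_{a,b-a}\}+\log(b/a^*)+C.\tag{4.1}$$

This proves (2.3).

*Step 3: a single future observation.* Fix $\theta$ and $N\le n\le2N$, and put

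$$\xi=8h^2(\bar p_n,\hat p)+2h^2(p_\theta,\hat p).$$

The bounds $P^\theta(B_{N,u})\le2e^{-3u}$ and Lemma 4.1 give $E^\theta\xi^2\le Cr^2$.

Let $s_u$ be the $p_\theta$-probability of the set $S_u$. The conditional probability of $G_{N,u}$ given $X^{2N}$ is $1-(1-s_u)^T\ge\frac12\min(1,Ts_u)$. Thus

$$E^\theta\min(1,Ts_u)\le4e^{-u/4}.\tag{4.2}$$

Let $s_{u,n}\le s_u$ be the $p_\theta$-probability of $\{y:\bar p_n(y)<e^{-u}\hat p(y)\}$. On this set $\hat p\le4(\sqrt{\hat p}-\sqrt{\bar p_n})^2$, and everywhere $p_\theta\le2\hat p+2(\sqrt{p_\theta}-\sqrt{\hat p})^2$. Hence $s_{u,n}\le\xi$. Treating the cases $Ts_u\le1$ and $Ts_u>1$ separately, we get $s_{u,n}\le(\xi+r)\min(1,Ts_u)$. The Cauchy–Schwarz inequality and (4.2) now give

$$E^\theta s_{u,n}\le Cre^{-u/8}.\tag{4.3}$$

Write $\phi(x,y)=x\log(x/y)-x+y$. For positive $x,y,z$,

$$\begin{aligned}\phi(x,y)&\le C(\sqrt x-\sqrt y)^2+x\{\log(x/y)-u_0-1\}_+\\&\le C(\sqrt x-\sqrt y)^2+\phi(x,z)+x\{\log(z/y)-u_0\}_+.\end{aligned}$$

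For the first line, subtract the last term from $\phi(x,y)$ and divide by $(\sqrt x-\sqrt y)^2$. The result is a continuous function of $x/y$ with finite limits at $0$, $1$ and $\infty$. The second line uses $x\{\log(x/z)-1\}_+\le\phi(x,z)$.

Apply this inequality to $p_\theta$, $\bar p_n$ and $\hat p$, and sum over $\mathcal X$. Since $h^2(p_\theta,\bar p_n)\le\xi$,

$$D(p_\theta\|\bar p_n)\le C\xi+D(p_\theta\|\hat p)+\sum_{u\ge u_0}s_{u,n}.$$

Taking expectations and using (4.3), we conclude that

$$d_{n,1}(\theta,\pi)\le C(V_{N/64}+1/N),\qquad N\le n\le2N.\tag{4.4}$$

*Step 4: arbitrary $n$ and $m$.* Put $k=\lfloor n/256\rfloor$. Suppose first that $256m>n$. Let $a\le n$ and $b\ge n+m$ be the nearest elements of $\mathcal D$. Then $a\ge k$, $a^*\ge(n+1)/2$ and $b\le2(n+m)\le514m$. By (2.1), (4.1) and Lemma 2.1,

$$d_{n,m}(\theta,\pi)\le d_{a,b-a}(\theta,\pi)\le514V_{k,m}+\log\Big(1+\frac m{n+1}\Big)+C.$$

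The last constant can be absorbed, because $m/(n+1)\ge1/256$.

Suppose next that $256m\le n$, so that $m\le k$. Each $i$ with $n\le i<n+m$ lies in $[N,2N)$ for a power of two $N$ with $n/2<N\le K$. For this $N$ we have $N/64\ge2k\ge k+m$. By (2.1), (4.4) and Lemma 2.1,

$$d_{n,m}(\theta,\pi)\le Cm(V_{k+m-1}+1/n)\le C(V_{k,m}+m/n).$$

Here $m/n\le C\log\{1+m/(n+1)\}$, so (2.2) follows. □

**5. Passage to general models.** The constants in Proposition 4.1 do not depend on $\Theta$, $\mathcal X$ or $K$. The main theorems therefore follow by approximation.

LEMMA 5.1. *Let $F\subset\Theta$ be finite, let $\varepsilon>0$, and let finitely many predictors $q$ be given. There are densities $p'_\theta$, $\theta\in F$, with $\|p'_\theta-p_\theta\|_1\le\varepsilon$ and the following properties. They form a model with a finite-valued sufficient statistic, all of whose values have positive probability under each $p'_\theta$. Each $q$ has a counterpart $q'$ in this finite model, whose regret at each $\theta\in F$ exceeds that of $q$ by at most $\varepsilon$.*

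PROOF. Let $\nu$ be the average of the distributions in $F$. Their densities $f_\theta$ relative to $\nu$ are at most $|F|$. Express each $q$ as a subprobability density relative to $\nu^m$, enlarge it to a probability density, and mix it with the constant $1$ using a small weight $\gamma$. The result $g$ satisfies $g\ge\gamma$, and its regret exceeds that of $q$ by at most $-\log(1-\gamma)$.

Choose increasing finite $\sigma$-fields $\mathcal G_i$ on $\mathcal X$ such that the $f_\theta$ and the functions $g$ are measurable for the $\sigma$-field they generate and its powers. Set

$$f_{\theta,i}=(1-1/i)E_\nu(f_\theta|\mathcal G_i)+1/i,\qquad g_i=E_{\nu^{n+m}}(g|\mathcal G_i^{\otimes(n+m)}).$$

Each $g_i$ is a predictor. By martingale convergence, $f_{\theta,i}\to f_\theta$ and $g_i\to g$ almost everywhere. The integrands defining the regrets are bounded above by a constant. By Fatou's lemma, the upper limit of the regret of $g_i$ is at most the regret of $g$. Take $i$ large. □

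LEMMA 5.2. *Suppose that $p_{\theta_i}\to p_\theta$ in $L^1$, that $p^{\pi_i}\to p^\pi<\infty$ almost everywhere on $\mathcal X^n$ and on $\mathcal X^{n+m}$, and that $p^\pi(X^n)>0$ almost surely under $P^\theta$. Then*

$$d_{n,m}(\theta,\pi)\le\liminf_id_{n,m}(\theta_i,\pi_i).$$

PROOF. The regret is the integral of $p_\theta(x)\phi\{p_\theta(y),p^\pi(y|x)\}$. The function $\phi$ is nonnegative and lower semicontinuous on $[0,\infty)^2$. Pass to almost everywhere convergent subsequences and apply Fatou's lemma. □

PROOF OF THEOREMS 2.1 AND 2.2. We first show that $\Theta$ is compact. Since $V_0<\infty$, there are a distribution $Q$ and a number $R$ with $D(P^\theta\|Q)\le R$ for one observation and all $\theta$. Given $\varepsilon>0$, choose $n$ and an estimator $\hat p$ based on $X^n$ such that $H_\theta=\{h(\hat p,p_\theta)<\varepsilon\}$ has $P^\theta$-probability at least $1/2$ for all $\theta$. This is possible because $V_n\to0$.

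The data processing inequality gives $Q^n(H_\theta)\ge e^{-2nR}/4$. For $2\varepsilon$-separated points the sets $H_\theta$ are disjoint. Hence $\Theta$ is totally bounded and, being closed, compact.

Next choose $\theta_1,\theta_2,\ldots$ whose images are dense in the graph of the map $\theta\mapsto(d_{a,b-a}(\theta,q_{a,b}))_{a,b}$. This graph lies in the separable metrizable space $\Theta\times[0,\infty]^{\mathbb N}$.

At stage $i$, apply Lemma 5.1 with $F=\{\theta_1,\ldots,\theta_i\}$ and $\varepsilon=1/i$. As predictors take the $q_{a,b}$ with $b\le2^i$ and, for each $n+m\le2^i$, one that is minimax to within $1/i$. Proposition 4.1 with $K=2^i$ gives a prior $\pi_i$ on the approximating densities. It satisfies (2.2) and (2.3) in this range, with errors that tend to zero.

The union of $\Theta$ and all the approximating densities is compact in $L^1$. Along a subsequence, $\pi_i$ therefore converges weakly to a probability measure $\pi$, and $\pi(\Theta)=1$. The map $p\mapsto p^{\otimes k}$ is continuous into $L^1(\mu^k)$, so $p^{\pi_i}\to p^\pi$ in $L^1(\mu^k)$ for every $k$. Along a further subsequence the convergence holds almost everywhere.

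Apply Lemma 5.2 first with $n=0$, where its positivity condition is void. This gives (2.2) for $n=0$ at each $\theta_j$. A second application, with $\pi_i=\pi$, extends it to every $\theta$. Since $V_{0,m}\le mV_0<\infty$, it follows that $p^\pi(X^m)>0$ almost surely for all $m$ and $\theta$. The same two applications now give (2.2) and (2.3) for every $n$. For (2.3) we use the choice of the $\theta_j$. □

PROOF OF THEOREM 2.3. Let $\theta_1,\theta_2,\ldots$ be dense in $\Theta$. The submodel $\{\theta_1,\ldots,\theta_i\}$ has one-step minimax regret at most $(\log i)/(n+1)$, by Lemma 2.1. Theorem 2.1 thus gives a prior $\pi_i$ on it satisfying (2.2) there. We work under $P^{\theta_1}$, which is equivalent to the product of $\mu$ on each finite sample.

Fix $s\ge1$ with $V_{\lfloor s/256\rfloor}<\infty$. For each $m$, the regret $d_{s,m}(\theta_1,\pi_i)$ is bounded in $i$. Hence the sequence

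$$\log p^{\pi_i}(X^{s+m})-\log p^{\pi_i}(X^s)$$

is tight. Taking $m=s$ and exchanging the two halves of the sample shows that the difference between $\log p^{\pi_i}(X^s)$ and an independent copy is tight. Rescale $\pi_i$ so that this variable has median zero, which does not affect prediction. By the symmetrization inequality, $\log p^{\pi_i}(X^n)$ is then tight for $n=s$, and hence for each $n\ge s$.

For compact $\Gamma\subset\Theta$ we have $\pi_i(\Gamma)\min_{\theta\in\Gamma}p_\theta(X^s)\le p^{\pi_i}(X^s)$, so $\pi_i(\Gamma)$ is bounded. A subsequence therefore converges vaguely to a Radon measure $\pi$. Moreover,

$$\int_{\Gamma^c}p_\theta(X^n)\,d\pi_i(\theta)\le p^{\pi_i}(X^s)\sup_{\theta\notin\Gamma}p_\theta(X_{s+1},\ldots,X_n).$$

For all $n$ beyond some $n_0$, the right-hand side tends to zero in probability as $\Gamma\uparrow\Theta$, uniformly in $i$. Thus $p^{\pi_i}(X^n)\to p^\pi(X^n)$ in probability. By tightness, the limit is almost surely positive and finite.

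Lemma 5.2, applied along an almost everywhere convergent subsequence, gives (2.2) at each $\theta_j$. It extends to all $\theta$, since $\theta\mapsto p_\theta$ is continuous in $L^1$ by Scheffé's theorem. □

**6. Consequences and examples.** We first show that, under mild conditions, the right-hand side of (2.2) has the order of the minimax regret itself.

COROLLARY 6.1. *Assume the conditions of Theorem 2.1. Suppose that $\Theta$ contains a connected set of Hellinger diameter greater than $\rho>0$, and that $V_n\le AV_{2n}$ for all $n\ge1$. Then, for all $m\ge1$ and $n\ge\max(256,\rho^{-2})$,*

$$\sup_\theta d_{n,m}(\theta,\pi)\le CA^{10}V_{n,m}.$$

PROOF. Put $k=\lfloor n/256\rfloor$, so that $V_k\le A^{10}V_{2n}$. For $m\le n$, Lemma 2.1 gives

$$V_{k,m}\le mV_k\le A^{10}mV_{2n}\le A^{10}V_{n,m}.$$

For $m>n$ it gives $V_{k,m}\le V_{k,n}+V_{n,m}\le(A^{10}+1)V_{n,m}$. It remains to prove that $V_{n,m}\ge c\log(1+m/n)$.

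By connectedness there is a point $\theta_0$ whose distances to other points of $\Theta$ take every value in $[0,\rho]$. Le Cam's two-point bound, with $h^2=1/(8n)$, gives $V_{2n}\ge c/n$. Hence $V_{n,m}\ge c\min(1,m/n)$, which suffices when $m/n$ is bounded.

For large $m/n$, put $\varepsilon=(8/m)^{1/2}$ and $J=\lfloor1/(4\varepsilon\sqrt n)\rfloor$, and choose $\theta_j$ at distance $j\varepsilon$ from $\theta_0$ for $1\le j\le J$. Let $H_j$ be the event that $\theta_j$ has strictly the largest likelihood for $Y$ among these $J$ points. Since $h(\theta_i,\theta_j)\ge|i-j|\varepsilon$, the Hellinger affinity bound gives

$$P^{\theta_j}(H_j)\ge1-2\sum_{i\ge1}e^{-4i^2}>0.95.$$

For any predictor $q$ there is a $j$ with $E^{\theta_0}q(H_j|X^n)\le1/J$. The laws of $X^n$ under $\theta_0$ and $\theta_j$ are within $1/4$ in total variation. Therefore $q(H_j|X^n)\le4/J$ with $P^{\theta_j}$-probability at least $1/2$. By data processing, $V_{n,m}\ge\frac12\{0.95\log(J/4)-\log2\}$, as required. □

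EXAMPLE 6.1. Entropy bounds without averaging. Let $\Theta$ be closed. Suppose that for each $\varepsilon>0$ there are $J(\varepsilon)<\infty$ densities $q_j$ with $\min_jD(p_\theta\|q_j)\le\varepsilon$ for all $\theta$. As in [18], mixing these gives $(n+1)V_n\le\log J(\varepsilon)+(n+1)\varepsilon$. By Theorem 2.1, one prior on $\Theta$ satisfies

$$\sup_\theta E^\theta D\{p_\theta\|p^\pi(\cdot|X^n)\}\le C\inf_{\varepsilon>0}\Big\{\frac{1+\log J(\varepsilon)}{n+1}+\varepsilon\Big\}\quad\text{for all }n.$$

The Yang–Barron bound is thus attained, up to a constant, by an ordinary posterior mean. The prior does not depend on $n$, and no Cesàro averaging is needed.

EXAMPLE 6.2. Failure of Jeffreys' prior. The following is a version of the thin cone of Abbott and Machta [1]. Let $X_i\sim N_k(\theta,I)$ with $\theta=(s,sv)$, where $0\le s\le1$, $v\in\mathbb R^{k-1}$ and $|v|\le\varepsilon$. Estimating only the first coordinate shows that $V_n\le1/(2n)+\varepsilon^2/2$.

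Under Jeffreys' prior, $s$ has density $ks^{k-1}$. Fix $n$, and let $\varepsilon\to0$ and then $k\to\infty$. This prior concentrates at $(1,0)$, and the lower limit of its one-step regret at the vertex is at least $1/2$. So Jeffreys' prior satisfies (2.2) with no absolute constant, even in normal models. The prior of Theorem 2.1 has regret at most $C\{1/(n+1)+\varepsilon^2\}$ in every dimension.

EXAMPLE 6.3. Observations that are not identically distributed. Let $\Theta=\{1,\ldots,J\}$. Under $\theta$, let $X_\theta$ be a fair coin taking the values $0$ and $1$, and let all other observations be $0$. The one-step minimax regret never exceeds $\log2$.

For any prior there is a $\theta$ with $\pi(\theta)\le1/J$. The marginal probability of $\theta-1$ initial zeros is at least $1/2$, so the predictive probability that $X_\theta=1$ is at most $1/J$. The regret at that step is therefore at least $\frac12\log J-\log2$. Thus Theorem 2.1 does not extend to general processes, or even to independent observations.

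**7. Discussion.** For independent, identically distributed data, committing to one prior costs only constants under posterior predictive regret. This holds in singular, nonregular and infinite-dimensional models, and for any amount of prediction. It complements the analysis of [16], which distinguishes priors at second order in smooth families. Our bounds apply at all sample sizes, but are too coarse to make such distinctions.

The proof establishes existence, and it gives neither a formula for the prior nor an efficient algorithm. The constants are large. We do not know whether $\lfloor n/256\rfloor$ can be replaced by $n$ in (2.2). Nor have we proved a one-step analog of Theorem 2.2, in which a given sequence of density estimators is matched at every $\theta$ up to a constant factor. Finally, identical distributions enter Theorem 3.1 through Lemma 3.1. An inequality of that kind for suitably mixing processes would be a natural first step toward dependent observations.
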